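# Decremental Matching in General Graphs in $O(\varepsilon^{-2}\log^2 n)$ Amortized Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maintain a $(1-\varepsilon)$-approximate maximum matching of a general graph under adaptive edge deletions in total time $O(m\varepsilon^{-2}\log^2 n)$. The best previous near-linear bounds were $\tilde O(m\varepsilon^{-20}+n\varepsilon^{-41})$ and $\tilde O(m\varepsilon^{-8}+n\varepsilon^{-47})$. Our bound is new even for bipartite graphs. For weighted general graphs we obtain total time $\tilde O(m\varepsilon^{-3})$, and also a deterministic algorithm with $\mathrm{poly}(\log n,1/\varepsilon)$ amortized update time.

## 1. Introduction

We are given a simple graph with $n$ vertices, $m$ edges, no isolated vertices, and integer weights in $[1,W]$, where $W=n^{O(1)}$. An adversary deletes the edges one at a time. After each deletion we must explicitly store a matching of weight at least $(1-\varepsilon)\mathrm{OPT}$.

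We state total running times; dividing by $m$ gives amortized update times. We assume $n^{-O(1)}\le\varepsilon\le1/2$, since $\varepsilon=1/(nW)$ already forces an exact answer. The notation $\tilde O$ hides powers of $\log n$.

### Previous results

| Graphs | Total time | Source |
|---|---|---|
| bipartite, unweighted | $\tilde O(m\varepsilon^{-4})$ | [BGS20] |
| bipartite, unweighted | $\tilde O(m\varepsilon^{-3})$ and $m^{1+o(1)}\varepsilon^{-2}$ | [JJST22, BKSW24] |
| general, unweighted | $\tilde O(m)\,2^{O(1/\varepsilon^2)}$ | [ABD22] |
| general, unweighted | $\tilde O(m\varepsilon^{-41})$ and $m^{1+o(1)}\varepsilon^{-17}$ | Chen, Sidford, Tu [CST25] |
| general, weighted | $\tilde O(m\varepsilon^{-20}+n\varepsilon^{-41})$ | [CST25] with [B+25] |
| general, weighted | $\tilde O(m\varepsilon^{-8}+n\varepsilon^{-47})$ | Chen, November 2026 [Ch26b] |

All the general-graph algorithms in the table are randomized. Gupta and Peng [GP13] achieve deterministic update time $O(\sqrt m\,\varepsilon^{-2})$. The paper [CST25] leaves derandomization open and reduces it to computing partial Gomory–Hu trees. The deterministic Gomory–Hu algorithm of [A+25] loses an $n^{o(1)}$ factor.

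### New results

In Theorems 1 and 2 the output is always correct. The time bound holds with high probability (w.h.p.), even if the adversary sees all past random bits.

**Theorem 1.** In an unweighted general graph, a $(1-\varepsilon)$-approximate maximum matching can be maintained under edge deletions in total time $O(m\varepsilon^{-2}\log^2 n)$.

**Theorem 2.** In a weighted general graph, a $(1-\varepsilon)$-approximate maximum weight matching can be maintained under edge deletions in total time $\tilde O(m\varepsilon^{-3})$.

**Theorem 3.** The problem of Theorem 2 has a deterministic algorithm with total time $\tilde O(m\varepsilon^{-11})$.

Theorem 1 lowers the exponent in the main theorem of [CST25] from 41 to 2. Theorem 2 improves both weighted bounds in the table at every density. To our knowledge, Theorem 3 is the first deterministic algorithm for general graphs with polylogarithmic update time, even for unit weights and constant $\varepsilon$. We do not claim that these exponents are optimal.

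### Ideas and credit

Theorem 1 uses no fractional matchings, regularization or rounding. We perturb the unit weights at random and keep one primal–dual blossom algorithm running through the deletions, with a very small dual step. Let $\mu$ be the matching number. The proof has three parts.

1. A potential argument shows that $O(m/(\varepsilon^2\mu))$ steps suffice until $\mu$ halves.
2. The perturbation leaves few nearly tight edges for *every* dual vector that could arise. So a step costs $O(\mu\log n)$ amortized time, whatever the adversary does.
3. Blossoms are kept at size $O(1/\varepsilon)$. A broken blossom is repaired locally without increasing the dual objective.

The primal–dual step and the comparison in Lemma 6 follow Gabow–Tarjan [GT91] and Duan–Pettie [DP14]. Liquidating large blossoms comes from [DPS18].

Theorems 2 and 3 use congestion balancing [BGS20]. Theorem 2 combines it with a deletion-tolerant form of Assadi's sample-and-solve method [As24], and with an exchange argument related to those of [B+25, Ch26a]. Theorem 3 uses the split into high- and low-capacity edges from [ABD22] and the packing method of [GK07, Fl00].

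## 2. Preliminaries

We use the word RAM. Sections 4 and 5 also count arithmetic on reals at unit cost. For a vector $a$ and a set $S$, write $a(S)=\sum_{i\in S}a_i$.

**Duals.** A *dual* $D=(y,z)$ consists of $y\ge0$ on vertices and $z\ge0$ on a laminar family of odd sets of size at least 3. Put
$$D(uv)=y_u+y_v+\sum_{B\ni u,v}z_B,\qquad |D|=y(V)+\sum_B z_B\frac{|B|-1}{2}.$$
Every matching $M'$ satisfies
$$\sum_{e\in M'}D(e)\le |D|-y\big(V\setminus V(M')\big).\tag{1}$$

**Blossoms.** Fix a matching $M$. A single vertex is a trivial blossom and is its own *base*. A nontrivial blossom consists of an odd number of disjoint blossoms, its *children*, joined in a cycle. Every child but one meets exactly one matched cycle edge, and the remaining child supplies the base. The cycle edges at all levels are the *blossom edges*.

A blossom $B$ contains $(|B|-1)/2$ matched edges, all of them blossom edges. Only its base can be free or matched outside $B$. For any $v\in B$ we can *rebase* $B$ at $v$ in $O(|B|)$ time. This rematches $B$ along blossom edges so that $v$ is the base of $B$ and of every sub-blossom containing $v$.

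We store a nested family of blossoms and call its maximal members *top* blossoms. To *liquidate* $B$, add $z_B/2$ to $y_v$ for all $v\in B$ and remove $B$ from the family. This raises $|D|$ by $z_B/2$. It raises $D(e)$ by $z_B/2$ if $e$ has exactly one end in $B$, and otherwise leaves $D(e)$ unchanged.

We use four known results.

**(T1)** [GT91, §8; Ga17]. Given a graph and a matching, a maximal set of vertex-disjoint augmenting paths can be found in linear time. If there is no augmenting path, Edmonds' search from any chosen set of free vertices takes linear time. After contracting the blossoms it finds, it yields an alternating forest rooted at those vertices. Every contracted blossom is an outer node, every inner node is matched to an outer child, and every neighbour of an outer node is inner.

**(T2)** *Edmonds' weighted search* [Ed65, La76]. Suppose a $k$-vertex graph has exactly one free vertex, and $D(e)\ge\hat c_e$ for all edges, with equality on matched and blossom edges. The search grows an alternating tree of tight edges from the free vertex, shrinking and expanding blossoms as needed. Between these events:

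- $y$ falls at rate 1 on outer vertices and rises at rate 1 on inner vertices;
- $z$ changes at rate $+2$ on nontrivial outer top blossoms and $-2$ on inner ones.

The search preserves the matching, the stated conditions and $z\ge0$. It imposes no sign constraint on $y$. Running it for any prescribed duration takes $O(k^2)$ operations.

**(T3)** [DP14]. In deterministic time $\tilde O(m/\eta)$ one can find a matching $M$ with $(1+\eta)w(M)\ge\mathrm{OPT}$, for arbitrary weights. For polynomially bounded positive integer weights, one also obtains a dual with $D(e)\ge w_e$ for all $e$ and $|D|\le(1+\eta)w(M)$. This is the final dual of their scaling algorithm, multiplied by $1+O(\eta)$.

**(T4)** [Ch26a], building on [CST25, B+25]. Let $x$ undergo single-entry updates while staying in the matching polytope of a graph with polynomially bounded weights. A deterministic algorithm maintains a matching $M\subseteq\operatorname{supp}(x)$ with $w(M)\ge(1-\eta)w^\top x$ in $\tilde O(\eta^{-6})$ amortized time per update.

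Theorem 1 uses only (T1) and (T2).

## 3. Proof of Theorem 1

### 3.1 Epochs and invariants

Let $\mu$ be the current matching number. An *epoch* starts by computing a maximal matching of the current nonempty graph. Let $V_0$ be its vertex set and $N=|V_0|$. Initially $\mu\ge N/2$, and every matching during the epoch has at most $N$ edges. We will maintain a matching $M$ with
$$|M|\ge\mu-\varepsilon N/8.\tag{2}$$

We start a new epoch as soon as $|M|<N/8$. Until then, (2) gives $|M|\ge(1-\varepsilon)\mu$. At that point $\mu<N/4$, so $\mu$ has halved. Hence there are $O(\log n)$ epochs, and it suffices to implement each in time $O(m\varepsilon^{-2}\log n)$.

Let $\rho\ge1$ be the least power of two with $\rho\ge m/N$. Then $m\le\rho N\le2m$. Set
$$F=\varepsilon N/16,\qquad K=\lceil512/\varepsilon\rceil,\qquad A=2\lceil48\rho/\varepsilon\rceil.$$
Give each edge the even weight $c_e=A+2\xi_e$, where the $\xi_e$ are independent and uniform in $\{0,\dots,\rho-1\}$. This is the only randomness in the epoch.

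The *state* consists of a matching $M$, a nested family of blossoms, a dual $D$ with $z$ supported on that family, and a partition of the free vertices into *active* vertices $R$ and *parked* vertices $P$. The *slack* of an edge is $s(e)=D(e)-c_e$. We maintain three invariants.

- **(I1)** All $y_v$ are nonnegative integers, and all $z_B$ are nonnegative even integers. Nontrivial top blossoms have $z_B>0$.
- **(I2)** Every edge has $s(e)\ge0$. Matched edges have $s(e)\le2$. Blossom edges have $s(e)\in\{0,2\}$.
- **(I3)** Parked vertices have $y_v\le1$.

At the end of each operation below, we repeatedly remove nontrivial top blossoms with $z_B=0$ from the family. This restores the last clause of (I1). By (I1) and (I2), all $y$-values within a blossom have the same parity.

Initially $M=\emptyset$ and all blossoms are trivial. The vertices of $V_0$ are active with $y_v=A+2\rho$. All others are parked with $y_v=0$. The invariants hold because $V_0$ is a vertex cover.

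**The algorithm.** At the start of the epoch and after each deletion, perform a *run* (§3.3) if $|R|>F$.

We will show that a run ends with $|R|\le3F/4$ and that a deletion adds at most two active vertices. So $|R|\le2N$ at all times, and $|R|\le F$ whenever the output is read.

Define the potential
$$\Psi=c(M)+y(R)\ge0.$$
Each blossom $B$ contains $(|B|-1)/2$ matched edges, so
$$|D|=\Psi+s(M)+y(P).\tag{3}$$

**Lemma 4.** If $R'\subseteq R$ and a matching $M'$ covers no vertex of $R'$, then $c(M')+y(R')\le\Psi+4N$.

*Proof.* By (I2), (1) and (3),
$$c(M')+y(R')\le|D|-y(P\setminus V(M'))=\Psi+s(M)+y(P\cap V(M')).$$
Each of the last two terms is at most $2N$. ∎

To prove (2), take a maximum matching and remove its edges that meet $R$. The result $M'$ has at least $\mu-F$ edges. Lemma 4 with $R'=R$ gives
$$A|M'|\le c(M)+4N\le A|M|+6\rho N.$$
Hence $|M|\ge\mu-F-\varepsilon N/16$, which is (2).

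### 3.2 One step

A step requires all active vertices to have $y$-values of the same parity.

An edge between different top blossoms is *eligible* if it is unmatched with slack 0, or matched with slack 2. A top blossom is *frozen* if its base is matched by an ineligible edge, or is parked with $y=0$.

Form a graph $X$ whose nodes are the unfrozen top blossoms, joined by the eligible edges. From parallel edges keep only one, the matched one if there is one. For each vertex $v$ with $y_v=0$ in an unfrozen top blossom, attach a new *pendant* node to that blossom at $v$.

The matching $M$ induces a matching of $X$. Its free nodes are the pendants, the blossoms with an active base, and the blossoms with a parked base of value $y=1$.

A step has three parts.

1. **Augment.** Augment along a maximal set of vertex-disjoint augmenting paths of $X$. Rebase each blossom on these paths at the end of its newly matched edge. If that edge leads to a pendant, the new base stays free in the real graph and is parked.

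2. **Label.** Every blossom on the paths is now frozen. The new graph $X$ is therefore the old one minus these blossoms and their pendants, and by maximality it has no augmenting path. Run the search (T1) from the nodes with an active base, and add the new blossoms with $z=0$. Label top blossoms *outer* or *inner* according to the forest. Also label inner every frozen blossom joined to an outer blossom by an eligible edge.

3. **Adjust.** Subtract 1 from $y$ on outer vertices and add 1 on inner vertices. Add 2 to $z$ on nontrivial outer top blossoms and subtract 2 on nontrivial inner ones.

Call a vertex *idle* if it is parked and is a top blossom by itself. At most $5N$ vertices are not idle: at most $2N$ are matched, at most $2N$ are active, and at most $N$ are parked bases of nontrivial blossoms. Define the *gap* of an edge by
$$g_{uv}=y_u+y_v-c_{uv}.$$
For edges between different top blossoms, the gap equals the slack.

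**Lemma 5.** A step preserves (I1)–(I3) and creates no active vertex. It lowers $y_v$ by 1 for every $v$ that remains active. Given a list $L$ containing all edges of gap 0, it takes $O(N+|L|)$ time.

*Proof.* Parts 1 and 2 preserve (I2) and (I3). Newly matched edges and new blossom edges have slack 0 or 2, and newly parked vertices have $y=0$.

Consider part 3. No outer vertex has $y=0$, since its pendant would be a free inner node. Inner top blossoms existed before the step, so the nontrivial ones have $z\ge2$. This gives (I1). A parked vertex is labelled only as the base of a frozen blossom, and then its value goes from 0 to 1. This gives (I3).

Slacks inside top blossoms do not change. Every labelled vertex is connected to an active vertex by eligible edges and blossom edges, so all labelled vertices have the same parity. Between different top blossoms, a slack changes only in these cases:

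- An unmatched edge has two outer ends. Its slack is nonzero and even, and falls by 2.
- An unmatched edge has one outer and one unlabelled end. Its slack is nonzero, and falls by 1.
- An unmatched edge has an inner end and no outer end. Its slack rises.
- A matched edge joins two frozen blossoms, at least one of them inner. Its slack is at most 1. If one end is inner, the slack rises by 1. If both are inner, the slack was even, hence 0, and becomes 2.

This gives (I2). All remaining active vertices are outer, so their values fall by 1.

An idle vertex with no eligible edge is frozen or isolated in $X$. It is never labelled and can be ignored. Everything else has total size $O(N+|L|)$ and is processed in linear time. ∎

**Lemma 6.** If $j$ consecutive steps lead from state $0$ to state $j$, then $\Psi_j\le\Psi_0+4N-j|R_j|$.

*Proof.* Apply Lemma 4 in state 0 with $M'=M_j$ and $R'=R_j$. This gives $c(M_j)+y_0(R_j)\le\Psi_0+4N$. By Lemma 5, $y_j(R_j)=y_0(R_j)-j|R_j|$. ∎

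### 3.3 Runs

Call a blossom *large* if it has more than $K$ vertices, and *small* otherwise. Between runs all blossoms will be small. A run has three stages.

**(a) Fix parities.** For each active vertex with odd $y$, add 1 to $y$ throughout its top blossom. If that blossom is nontrivial, subtract 2 from its $z$. No matched edge leaves the blossom, so the invariants are preserved.

**(b) Search.** Perform steps until $|R|\le F/2$. Let $t\ge1$ be their number. It is finite because active $y$-values fall in each step and stay nonnegative.

**(c) Remove large blossoms.** Unmatch every edge with an end in a large blossom. Then do the following for each large blossom.

- Omit the large children from its cycle. If there are none, omit one arbitrary child.
- Along each remaining path, pair consecutive children and match the cycle edge of each pair. Leave a child unpaired only if the path has an odd number of children.
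- Rematch every small child internally. Its base is the end of its pairing edge, or is arbitrary if it has none.

Now no matched edge has exactly one end in a large blossom. Liquidate all large blossoms. Declare active all free vertices in them, and all other vertices that have just lost their mate. Liquidation changes no slack of a matched edge or a surviving blossom edge, so the invariants hold. Stage (c) takes $O(N)$ time.

**Lemma 7.** A run with $t$ steps ends with $|R|\le3F/4$ and raises $\Psi$ by at most $14N-tF/4$. Stage (c) raises each $y_v$ by at most $t$.

*Proof.* A large blossom contains at least $K/2$ matched edges. So there are never more than $\ell:=2N/K\le F/16$ disjoint large blossoms. In particular, the forest of large blossoms has at most $\ell$ leaves and at most $\ell$ roots.

Consider a large blossom with $j$ large children. It leaves one small child unpaired if $j=0$, none if $j=1$, and at most $j$ if $j\ge2$. In a forest with at most $\ell$ leaves, the child counts $j\ge2$ sum to at most $2\ell$. At most $\ell$ outside vertices lose their mates. So stage (c) activates at most $4\ell\le F/4$ vertices.

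All large blossoms were created during this run. Each step raises $z$ by 2 on at most $\ell$ of them, and these are disjoint. Liquidation therefore raises each $y_v$ by at most $t$, and $|D|$ by at most $t\ell$. In stage (c), $s(M)$ falls by at most $2N$, and $y(P)$ falls by at most $\ell\le N$. By (3), this stage raises $\Psi$ by at most $tF/16+3N$.

Stage (a) raises $\Psi$ by at most $2N$. For stage (b), apply Lemma 6 to the first $t-1$ steps, after which $|R|>F/2$, and separately to the last step. The increase is at most $8N-(t-1)F/2$. The three bounds sum to at most $14N-tF/4$. ∎

### 3.4 Deletions

Suppose $e$ is deleted. If $e$ is neither matched nor a blossom edge, we just remove it. If $e$ is matched and joins two top blossoms, we remove it and activate its ends. This raises $\Psi$ by $s(e)\le2$.

Otherwise $e$ is a blossom edge inside a top blossom $B$ with $|B|\le K$. Let $u$ be an end of $e$. We *repair* $B$ as follows.

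1. If the base of $B$ is matched, unmatch it and activate its mate. Rebase $B$ at $u$ and make $u$ active.
2. For $v\in B$ put $h_v=\frac12\sum_{B'\ni u,v}z_{B'}$, and let $\tau=h_u$. Liquidate all nontrivial blossoms containing $u$, which raises each $y_v$ by $h_v$. Now $e$ is neither matched nor a blossom edge. Remove it.
3. In the induced graph $G[B]$, put $\hat c_f=D(f)$ for matched and blossom edges $f$, and $\hat c_f=c_f$ for the other edges. Run (T2) in $G[B]$ from its only free vertex $u$, for duration $\tau$.

**Lemma 8.** A repair preserves (I1)–(I3), keeps all blossoms small, and adds at most two active vertices. It changes $y$ only on $B$, and no $y_v$ ends below its value before the repair. It raises $\Psi$ by at most $K+2$ and takes $O(K^2\log n)$ time.

*Proof.* The liquidated blossoms form a chain, and each has the free vertex $u$ as its base. So $h$ is constant on each matched edge of $G[B]$ and on each surviving blossom in $B$. Liquidation raises the slack of an edge $ab$ of $G[B]$ by exactly $|h_a-h_b|$.

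The matched edges inside $B$ are former blossom edges. Hence $\hat c_f\in\{c_f,c_f+2\}$ for every $f$, and $\hat c$ is even. The search tree is connected by tight edges, so its $y$-values share a parity. All events therefore occur at integer times, $y$ stays integral, and $z$ stays even. The conditions preserved by (T2) imply (I2) inside $B$.

*Claim: no vertex $v$ enters the tree before time $\tau-h_v$.*

Suppose the first violation occurs at time $\sigma$, and let $S=\{v\in B:h_v<\tau-\sigma\}$. No vertex of $S$ has been in the tree before. So the search has not changed the duals on $S$, and no matched edge or blossom meets both $S$ and $B\setminus S$. The tree must therefore grow along a tight unmatched edge $ab$ with $a\notin S$ and $b\in S$.

This edge started with slack at least $h_a-h_b$. Since $a$ entered the tree no earlier than time $\tau-h_a$, the slack has fallen by at most $\sigma-(\tau-h_a)$. Tightness gives $h_b\ge\tau-\sigma$, contradicting $b\in S$. This proves the claim.

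By the claim, the search lowers $y_v$ by at most $h_v$, the amount added by liquidation. So $y$ stays nonnegative, and the edges leaving $B$ keep nonnegative slack. None of these edges is matched, and $B$ now contains no parked vertex. Thus all invariants hold. New blossoms lie inside $B$, so they are small.

Liquidation raises $|D|$ by $\tau$. The search lowers $|D|$ at rate 1, because the tree has one more outer node than inner nodes. So $|D|$ is unchanged overall. The term $s(M)$ falls by at most $K+1$, and $y(P)$ falls by at most 1. By (3), $\Psi$ rises by at most $K+2$.

Finally, $G[B]$ can be extracted with $O(K^2)$ binary searches in sorted adjacency lists. ∎

### 3.5 The number of steps

Initially $\Psi=N(A+2\rho)=O(m/\varepsilon)$. Consecutive runs are separated by more than $F/8$ deletions, so there are at most $1+8m/F$ runs. Let $T$ be the total number of steps in the epoch. Since $\Psi\ge0$, Lemmas 7 and 8 give
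$$\frac{TF}{4}\le N(A+2\rho)+m(K+2)+14N\Big(1+\frac{8m}{F}\Big)=O(m/\varepsilon).$$
Therefore
$$T=O\big(m/(\varepsilon^2N)\big).\tag{4}$$

Everything so far holds for every outcome of the random choices. It remains to supply each step with the edges of gap 0 in $O(N\log n)$ amortized time.

### 3.6 Finding the tight edges

**Lemma 9.** W.h.p. the following holds for every integer $r\ge1$ and every $y\in\mathbb Z_{\ge0}^V$ with at most $5N$ coordinates greater than 1. The number of edges with $|g_e|\le r$ is $O(Nr+N\log n)$.

*Proof.* For $r\ge\rho$ this follows from $m\le N\rho$. Let $r<\rho$.

Replace coordinates equal to 1 by 0, and cap all coordinates at $A+3\rho$. An edge with $|g_e|\le r$ has no capped end, so afterwards it has $|g_e|\le r+2$. The new vector is one of at most $(1+n(A+3\rho))^{5N}=n^{O(N)}$ vectors.

Fix one such vector. The events $|g_e|\le r+2$ are independent, and each has probability at most $(r+3)/\rho$. The number $Y$ of these events therefore has mean at most $4rN$. The Chernoff bound gives $\Pr[Y\ge x]\le2^{-x}$ for $x\ge24rN$. Take $x=24rN+CN\log n$ for a large constant $C$, and apply a union bound over the vectors and over $r<\rho$. ∎

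The graph at the start of the epoch is fixed before the $\xi_e$ are drawn. Lemma 9 therefore covers all deletion sequences at once.

A *tick* changes each $y_v$ by at most 1. Stage (a) is one tick, and so is each step. By Lemma 7, we can apply the changes to $y$ in stage (c) as $t$ ticks, each in $O(N)$ time. So there are at most $3T$ ticks. After each tick at most $5N$ coordinates exceed 1, and Lemma 9 applies.

Let $J=\log_2\rho$. We keep duplicate-free lists $L_0,\dots,L_J$, and let $L_{J+1}$ be the list of all edges. After tick $i$, and initially with $i=0$, we go through the $j\le J$ with $2^j\mid i$ in decreasing order and rebuild
$$L_j\gets\{e\in L_{j+1}: e\text{ is present and }|g_e|\le2^{j+1}\}.$$
After repairing a blossom $B$, we add all edges of $G[B]$ to all the lists.

**Correctness.** Let $d_j\in[1,2^j]$ be the number of ticks until $L_j$ is next rebuilt. We claim that $L_j$ contains every present edge with $|g_e|\le2d_j$. Each kind of change preserves this.

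- A tick that does not rebuild $L_j$ lowers $d_j$ by 1 and changes each gap by at most 2.
- When $L_j$ is rebuilt, either $j=J$ or $d_{j+1}\ge2^j$. In both cases $L_{j+1}$ contains all the required edges.
- A repair only raises values on $B$. An edge leaving $B$ has $g_e=s(e)\ge0$, so its $|g_e|$ does not fall. The edges inside $B$ are added explicitly.

Thus $L_0$ always contains all edges of gap 0, and we pass it to Lemma 5.

**Time.** The initial lists cost $O(m\log n)$. For $j\le J$, the list $L_j$ is scanned $O(1)$ times between its rebuilds. It is rebuilt at most $3T/2^j$ more times, and by Lemma 9 it has size $O(N2^j+N\log n)$ when rebuilt. Summing over $j$ gives $O(TN\log n)$.

Later scans of $L_{J+1}$ cost $O(Tm/\rho)=O(TN)$ in total. Each repair, together with the list entries it adds, costs $O(K^2\log n)$. By (4), the epoch takes time
$$O(TN\log n+mK^2\log n)=O(m\varepsilon^{-2}\log n).$$
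This proves Theorem 1. ∎

## 4. Proof of Theorem 2

### 4.1 An outer loop

This loop is also used for Theorem 3. Let $\eta=\varepsilon/11$. We keep an upper bound $\nu\ge\mathrm{OPT}$, initially $nW$, and only output matchings of weight at least $(1-\varepsilon)\nu$. A *phase* is an interval with a fixed value of $\nu$. At its start, each edge receives the capacity $q_e=1/m$.

A *certificate* is a vector $\beta$ on the present edges such that:

- $0\le\beta_e\le w_e$, and $\beta_e=0$ whenever $q_e\ge1$;
- every matching $M'$ of the current graph has $w(M')-\beta(M')\le(1-2\eta)\nu$.

Its *cost* is $\sum_e q_e\beta_e$. Whenever we find a certificate, we set $q_e\gets q_e(1+\beta_e/w_e)$. After $\Lambda=\lceil\eta^{-1}\log_2(2m)\rceil$ certificates, we set $\nu\gets(1-\eta)\nu$ and begin a new phase.

**Lemma 10.** The new value of $\nu$ is still at least $\mathrm{OPT}$.

*Proof.* We always have $q_e<2$, and $1+x\ge2^x$ on $[0,1]$. So the values $\beta_e$ sum to at most $w_e\log_2(2m)$ over the phase. An optimal matching $M^*$ at the end of the phase was present throughout it. Summing its certificate inequalities gives
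$$\Lambda\big(w(M^*)-(1-2\eta)\nu\big)\le w(M^*)\log_2(2m)\le\eta\Lambda\nu.$$
Hence $w(M^*)\le(1-\eta)\nu$. ∎

So there are $\tilde O(\varepsilon^{-1})$ phases and $\tilde O(\varepsilon^{-2})$ certificates before the graph is empty.

Let $Q=\sum_e w_eq_e$, summed over the edges present at the start of the phase. A deleted edge keeps its last capacity. Initially $Q\le\nu$, and each certificate raises $Q$ by exactly its cost.

### 4.2 A sample that tolerates deletions

A *session* lasts from one certificate to the next, so $q$ is fixed during it. Let $t$ count the deletions in the session.

The *period* of $e$ is the power of two $k$ with $\nu/(2k)<w_e\le\nu/k$. Let $p_e$ be $\min(1,q_e)$ rounded up to a power of two, so that $q_e/2\le p_e\le2q_e$.

Whenever $k\mid t$, including at $t=0$, we discard the sampled edges of period $k$. We then sample each present edge $e$ of period $k$ independently with probability $p_e$. Let $H_t$ be the set of sampled edges present at time $t$. By bucketing edges according to period and $p_e$, and skipping geometrically distributed gaps, we draw a sample in time $\tilde O(1+\text{its size})$.

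**Lemma 11.** W.h.p. the following holds at all times. If $D$ is a dual with $|D|\le\nu$ and $D(e)\ge w_e$ on $H_t$, then the vector $\beta_e=\max(0,w_e-D(e))$ on the present edges satisfies $\sum_e q_e\beta_e=O(\nu\log^3n)$.

*Proof.* Edges with $\beta_e\le\nu/m$ contribute at most $2\nu$. Group the other edges by their period $k$ and by the power of two $b$ with $\nu/(2b)<\beta_e\le\nu/b$. Then $k\le b\le m$, and there are $O(\log^2n)$ groups. It suffices to show that each group $U$ has $q(U)=O(b\log n)$.

Put $\lambda=\nu/(6b)$. Define $\tilde D(uv)$ by rounding each of the three terms $y_u$, $y_v$ and $\sum_{B\ni u,v}z_B$ down to a multiple of $\lambda$.

There are only $n^{O(b)}$ possible functions $\tilde D$. To see this, note that at most $6b$ vertices have $y_v\ge\lambda$. The third term is the maximum of $Z_B:=\sum_{B'\supseteq B}z_{B'}$ over the sets $B\ni u,v$. The sets with $Z_B\ge\lambda$ cover at most $\sum_B|B|z_B/\lambda\le18b$ vertices. So $\tilde D$ is determined by $O(b)$ vertices and a laminar family on them, all labelled by integers at most $6b$. This takes $O(b\log n)$ bits.

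Consider the last time period $k$ was sampled. Each possible $\tilde D$ defines the set $S$ of then-present edges of period $k$ with $\tilde D(e)+3\lambda\le w_e$. Let $C$ be a large constant. By Chernoff and union bounds, w.h.p. every such set with $p(S)\ge Cb\log n$ received at least $b$ sampled edges. Fewer than $k\le b$ deletions have occurred since then, so every such set meets $H_t$.

Now take the set $S$ defined by our dual $D$. It contains $U$. All its edges have $D(e)<w_e$, so it does not meet $H_t$. Hence $q(U)\le2p(S)<2Cb\log n$.

Samples are drawn only polynomially many times, each time with fresh randomness. A union bound over these draws completes the proof. ∎

All our certificates will have the form in Lemma 11, so $Q=\tilde O(\nu/\varepsilon)$. The edges of period $k$ have total capacity at most $2kQ/\nu$. By a Chernoff bound, w.h.p.
$$H_t\text{ contains }\tilde O(k/\varepsilon)\text{ edges of period at most }k,\text{ for all }k\ge1\text{ and all }t.\tag{5}$$
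In particular, sampling costs $\tilde O(1/\varepsilon)$ amortized time per deletion.

### 4.3 Maintaining a matching in the sample

Let $\gamma=\eta/(12\log_2(2m))$, and let $M_0$ be a $(1-\gamma)$-approximate maximum weight matching of $H_0$. For $t\ge1$, let $k$ be the largest power of two dividing $t$, and put $t'=t-k$. Call an edge *heavy* if $w_e\ge\gamma\nu/k$, and *light* otherwise. Using (T3), compute a $(1-\gamma)$-approximate maximum weight matching $M_t$ of
$$H'=(M_{t'}\cap H_t)\cup\{\text{heavy edges of }H_t\}.$$

**Lemma 12.** $w(M_t)\ge\mathrm{OPT}(H_t)-\eta\nu$.

*Proof.* Let $M^*$ be optimal in $H_t$. Call an edge *changed* if it lies in exactly one of $H_{t'}$ and $H_t$. No time in $(t',t]$ is divisible by $2k$. So a changed edge is one of the $k$ deleted edges, or has weight greater than $\nu/(2k)$. Every matching has weight at most $\nu$. Hence $M_{t'}\cup M^*$ contains at most $5k$ changed edges, and those in $M^*$ are heavy.

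From each changed edge of $M_{t'}\oplus M^*$, walk in both directions along its alternating path or cycle. In each direction, mark the first light edge of $M^*$, if there is one. Remove the marked edges from $M^*$ to obtain $M^\circ$. This loses weight at most $10\gamma\nu$.

Let $\Gamma$ be the union of the components of $M_{t'}\oplus M^\circ$ that contain a changed edge. It contains every changed edge of either matching, and no light edge of $M^\circ$. So $M_{t'}\oplus\Gamma$ is a matching in $H'$, and $M^\circ\oplus\Gamma$ is a matching in $H_{t'}$. Adding their weights gives
$$\mathrm{OPT}(H')+\mathrm{OPT}(H_{t'})\ge w(M_{t'})+\mathrm{OPT}(H_t)-10\gamma\nu.$$

Thus the error $\mathrm{OPT}(H_t)-w(M_t)$ exceeds the error at time $t'$ by at most $11\gamma\nu$. Passing from $t$ to $t'$ clears one binary digit, and the error at time 0 is at most $\gamma\nu$. The total error is at most $12\gamma\nu\log_2(2m)=\eta\nu$. ∎

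**Implementation.** We store one matching, in lists by period, and log the changes made in computing each $M_t$ from $M_{t'}$.

To recover $M_{t'}$ from $M_{t-1}$, undo the logs of the times $t-1,t-2,t-4,\dots,t-k/2$; there are none if $k=1$. Each log is undone at most once. To form $M_{t'}\cap H_t$, check the $k$ deleted edges and the $O(k)$ matched edges of period at most $k$.

Heavy edges have period at most $k/\gamma$, so by (5) the sample has $\tilde O(k/\varepsilon^2)$ of them. Matched edges that meet no heavy edge are isolated in $H'$ and stay in place. So (T3) runs on $\tilde O(k/\varepsilon^2)$ edges, in time $\tilde O(k/\varepsilon^3)$. Summing over $k$ gives $\tilde O(\varepsilon^{-3})$ amortized time per deletion.

**Output or certificate.** If $w(M_t)\ge(1-\varepsilon)\nu$, we output $M_t$. Otherwise Lemma 12 and (T3), applied to $H_t$, give a dual with $D(e)\ge w_e$ on $H_t$ and
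$$|D|\le(1+\eta)(1-\varepsilon+\eta)\nu\le(1-2\eta)\nu.$$
Every present edge with $q_e\ge1$ lies in $H_t$. Together with (1), this shows that $\beta_e=\max(0,w_e-D(e))$ is a certificate. We evaluate it on all edges in $\tilde O(m)$ time, using lowest common ancestors in the laminar family. We then update $q$ and start a new session.

Starting and ending a session costs $\tilde O(m/\varepsilon)$, and there are $\tilde O(\varepsilon^{-2})$ sessions. The total time is $\tilde O(m\varepsilon^{-3})$. Lemma 11 and (5) were used only for the time bound, so the output is always correct. This proves Theorem 2. ∎

## 5. Proof of Theorem 3

We use the outer loop of §4.1. Call an edge *narrow* if $q_e<\eta^2$, and *wide* otherwise.

**Lemma 13.** For a nonempty graph, one can compute in deterministic time $\tilde O(m\eta^{-3})$ a number $U$ and vectors $x,\beta$ with these properties.

1. The vector $x$ lies in the matching polytope, $x_e\le q_e$ on narrow edges, and $w^\top x\ge(1-7\eta)U$.
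2. The vector $\beta$ is supported on narrow edges, $0\le\beta\le w$, and every matching $M'$ satisfies $w(M')-\beta(M')+\sum_e q_e\beta_e\le U$.

*Proof.* Consider a packing LP with all right-hand sides equal to 1. It has $r$ rows: one per vertex, one per narrow edge, and an extra row $0$. It has two kinds of columns.

- A narrow edge $e=uv$ has entry $q_e$ in rows $u$ and $v$, entry 1 in row $e$, and profit $q_ew_e$.
- A nonempty matching $M$ of wide edges has entry 1 in row $0$ and in the rows $V(M)$, and profit $w(M)$.

Write $w(a)$ for the profit of a column $a$. Start with row prices $\pi_i=1$ and with $\alpha=1/(nW)$. To *take* $a$, add $a$ to the vector of row loads and multiply each $\pi_i$ by $1+\eta a_i$. We stop as soon as some load reaches $L=\lceil\eta^{-2}\ln r\rceil$.

We work in rounds and maintain $\pi^\top a\ge\alpha w(a)$ for all columns. In a round, put $\alpha'=(1+\eta)\alpha$ and do the following.

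- For each narrow column $a$ in turn, take it as long as $\pi^\top a<\alpha'w(a)$.
- Give each wide edge the weight $\omega_{uv}=\alpha'w_{uv}-\pi_u-\pi_v$. By (T3), find a matching $M$ of wide edges such that $(1+\eta)\omega(M)$ is at least the maximum $\omega$-weight. If $(1+\eta)\omega(M)>\pi_0$, take $M$ and repeat this item.

Prices only rise, so afterwards every column has $\pi^\top a\ge\alpha'w(a)$. We then set $\alpha\gets\alpha'$. Each column, at the moment it is taken, satisfies $\pi^\top a\le(1+\eta)^2\alpha w(a)$.

*Time.* Prices stay below $e^{\eta(L+1)}$, and profits are at least $1/m$. So $\alpha\le mr\,e^{\eta(L+1)}$, and there are $O(L)$ rounds. Each narrow column is taken at most $L$ times. Because of row $0$, at most $L$ matchings are taken in total. The time is $\tilde O(mL/\eta)$.

*The vector $\beta$.* Let $U$ be the least value of $\|\pi\|_1/\alpha$ at the start of a round, and let $\bar\pi=\pi/\alpha$ at that moment. Put $\beta_e=\min(w_e,\bar\pi_e/q_e)$ on narrow edges. A narrow edge $uv$ then has $w_{uv}-\beta_{uv}\le\bar\pi_u+\bar\pi_v$. The wide part $M$ of any matching has $w(M)\le\bar\pi_0+\bar\pi(V(M))$. Also $q_e\beta_e\le\bar\pi_e$. Summing these inequalities gives property 2.

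*The vector $x$.* Taking $a$ multiplies $\|\pi\|_1$ by at most $1+\eta(1+\eta)^2w(a)/U$. Let $\Pi$ be the total profit taken. At termination,
$$(1+\eta)^L\le\|\pi\|_1\le r\exp\big(\eta(1+\eta)^2\Pi/U\big).$$
Since $\ln r\le\eta^2L$, this gives $\Pi\ge(1-4\eta)LU$. Dividing the taken columns by $L+1$ yields a feasible LP solution. Its induced edge vector $x'$ has $w^\top x'\ge(1-5\eta)U$, satisfies the degree constraints, and has $x'_e\le q_e$ on narrow edges.

Let $B$ be an odd set. If $|B|\le1/\eta$, the wide edges inside $B$ carry at most $(|B|-1)/2$, and the narrow ones carry at most $\eta^2\binom{|B|}{2}\le\eta(|B|-1)/2$. If $|B|>1/\eta$, the degree constraints bound the total by $|B|/2\le(1+2\eta)(|B|-1)/2$. By Edmonds' description of the matching polytope [Ed65], the vector $x=x'/(1+2\eta)$ satisfies property 1. ∎

The algorithm applies Lemma 13 repeatedly.

- If $U\le(1-2\eta)\nu$, then $\beta$ is a certificate. Taking $M'=\emptyset$ shows that its cost is at most $\nu$.
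- Otherwise $w^\top x\ge(1-9\eta)\nu$. We keep $x$, zeroing deleted edges, until it has lost weight more than $\eta\nu$. Then we recompute.

Thus $Q\le(\Lambda+1)\nu$ throughout a phase. Every edge has $x_e\le q_e/\eta^2$. So each recomputation in the second case can be charged to newly deleted edges with $\sum w_eq_e\ge\eta^3\nu$. Hence Lemma 13 is applied $\tilde O(\eta^{-4})$ times per phase and $\tilde O(\eta^{-5})$ times overall. This takes time $\tilde O(m\eta^{-8})$.

We feed $x$ to the rounding algorithm (T4). To replace one vector by the next, first zero the old entries and then write the new ones. All intermediate vectors lie in the matching polytope. There are $\tilde O(m\eta^{-5})$ entry updates, which cost $\tilde O(m\eta^{-11})$ in total. The output has weight at least
$$(1-\eta)(1-10\eta)\nu\ge(1-\varepsilon)\nu\ge(1-\varepsilon)\mathrm{OPT}.$$
This proves Theorem 3. ∎

## References

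- **[A+25]** A. Abboud et al. Deterministic almost-linear-time Gomory–Hu trees. FOCS 2025.
- **[ABD22]** S. Assadi, A. Bernstein, A. Dudeja. Decremental matching in general graphs. ICALP 2022.
- **[As24]** S. Assadi. A simple $(1-\varepsilon)$-approximation semi-streaming algorithm for maximum (weighted) matching. SOSA 2024.
- **[B+25]** A. Bernstein, J. Chen, A. Dudeja, Z. Langley, A. Sidford, T.-W. Tu. Matching composition and efficient weight reduction in dynamic matching. SODA 2025.
- **[BGS20]** A. Bernstein, M. Probst Gutenberg, T. Saranurak. Deterministic decremental reachability, SCC, and shortest paths via directed expanders and congestion balancing. FOCS 2020.
- **[BKSW24]** S. Bhattacharya, P. Kiss, A. Sidford, D. Wajc. Near-optimal dynamic rounding of fractional matchings in bipartite graphs. STOC 2024.
- **[Ch26a]** J. Chen. The power of local marginals: an $O(\varepsilon^{-1})$-aspect-ratio reduction for dynamic weighted matching. arXiv:2608.27805.
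- **[Ch26b]** J. Chen. Faster semi-streaming and dynamic approximate maximum weight matchings in general graphs: a unified framework. arXiv:2611.02105.
- **[CST25]** J. Chen, A. Sidford, T.-W. Tu. Entropy regularization and faster decremental matching in general graphs. SODA 2025; arXiv:2312.09077.
- **[DP14]** R. Duan, S. Pettie. Linear-time approximation for maximum weight matching. J. ACM, 2014.
- **[DPS18]** R. Duan, S. Pettie, H.-H. Su. Scaling algorithms for weighted matching in general graphs. ACM Trans. Algorithms, 2018.
- **[Ed65]** J. Edmonds. Maximum matching and a polyhedron with 0,1-vertices. J. Res. Nat. Bur. Standards, 1965.
- **[Fl00]** L. Fleischer. Approximating fractional multicommodity flow independent of the number of commodities. SIAM J. Discrete Math., 2000.
- **[Ga17]** H. Gabow. The weighted matching approach to maximum cardinality matching. Fundamenta Informaticae, 2017.
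- **[GK07]** N. Garg, J. Könemann. Faster and simpler algorithms for multicommodity flow and other fractional packing problems. SIAM J. Comput., 2007.
- **[GP13]** M. Gupta, R. Peng. Fully dynamic $(1+\varepsilon)$-approximate matchings. FOCS 2013.
- **[GT91]** H. Gabow, R. Tarjan. Faster scaling algorithms for general graph-matching problems. J. ACM, 1991.
- **[JJST22]** A. Jambulapati, Y. Jin, A. Sidford, K. Tian. Regularized box-simplex games and dynamic decremental bipartite matching. ICALP 2022.
- **[La76]** E. Lawler. *Combinatorial Optimization: Networks and Matroids.* 1976.
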